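\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\cat}{{\rm cat}}
\newcommand{\Mon}{{\rm Mon}}
\newcommand{\Ker}{{\rm Ker}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Compact supports and $\cat(X,\xi)$]{Compact supports and the cup-length estimate for $\cat(X,\xi)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of M.~Farber and D.~Sch\"utz which
bounds $\cat(X,\xi)$ from below by the length of a nonzero cup-product having one
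factor twisted by a transcendental flat line bundle. Earlier proofs depend on an
algebraic description of the homology classes of a free abelian covering which
can be moved to infinity. We use elementary linear algebra to replace the twisted
factor by a compactly supported cohomology class of the covering. The classical
cup-length argument then finishes the proof.
\end{abstract}

\maketitle

\section{Introduction}

M.~Farber \cite{F} associated a number $\cat(X,\xi)$ with a finite cell complex
$X$ and a class $\xi\in H^1(X;\R)$. It counts the null-homotopic open sets needed
to cover $X$ when one more open set is allowed, which can be pushed a long way in
the direction prescribed by $\xi$. For $\xi=0$ it is the unreduced
Lusternik--Schnirelmann category. On a closed manifold it bounds from below the
number of zeros of a closed 1-form in the class $\xi$ having a gradient flow
without homoclinic cycles; see \cite{F}, \cite{Fbook} and the survey \cite{FS3}.

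Cohomological lower bounds for $\cat(X,\xi)$ were obtained in \cite{F} for classes
of rank one, and by Farber and Sch\"utz \cite{FS} for all classes. Our purpose is
to give a simple proof of the main theorem of \cite{FS}. To state it, regard $\xi$
as a homomorphism $H_1(X;\Z)\to\R$ and put $H=H_1(X;\Z)/\Ker\xi$. Let $\V_\xi$ be
the set of complex flat line bundles over $X$ whose monodromy factors through the
free abelian group $H$. Each $L\in\V_\xi$ gives a ring homomorphism
$\Mon_L:\Z[H]\to\C$, and $L$ is called \emph{transcendental} when $\Mon_L$ is
injective.

\begin{theorem}[Farber and Sch\"utz {\cite[Theorem 7]{FS}}]\label{main}
Let $X$ be a finite cell complex, $\xi\in H^1(X;\R)$, and let $L\in\V_\xi$ be
transcendental. If $v_0\in H^{d_0}(X;L)$ and $v_i\in H^{d_i}(X;\C)$, with $d_i>0$
for $1\le i\le k$, satisfy
\[
v_0\cup v_1\cup\dots\cup v_k\neq 0\in H^\ast(X;L),
\]
then $\cat(X,\xi)>k$.
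\end{theorem}

The proof in \cite{FS} takes place in the covering $\tilde X\to X$ with group $H$.
Assuming $\cat(X,\xi)\le k$, one produces a cycle which can be moved far away. A
stabilization argument shows that its class can be moved all the way to infinity.
By the main theorem of \cite{FS2}, which is proved using Novikov homology and
inverse limits, this class is then $\C[H]$-torsion. Finally, a comparison of
torsion over $\C[H]$ and over $\Z[H]$ shows that $v_0$ vanishes on it, which is a
contradiction. The later versions of the estimate, by Li and Sch\"utz
\cite[\S3]{LS} for pairs and by Fukushi \cite[\S3]{Fu} for topological complexity,
follow the same route.

Our proof needs none of these three steps. We show that $v_0$ can be exchanged for
a class $u\in H^\ast(\tilde X;\C)$ which vanishes outside a compact set, with the
product remaining nonzero (\S\ref{sec:trans} and \S\ref{sec:proof}). The class $u$
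vanishes on any subset which can be deformed out of that compact set, just as a
class of positive degree vanishes on a null-homotopic subset. So the usual
cup-length argument applies (\S\ref{sec:cover}). Apart from linear algebra we use
only textbook facts on coverings, cellular cohomology and products \cite{Ha},
\cite{Sp}.

Several ingredients come from earlier work. Fixing a cycle in $\tilde X$ first, and
then lifting a sufficiently long deformation, is the starting point of the proof
of \cite[Theorem 5]{FS}. Part (a) of Proposition \ref{linear} below, which we prove
directly, is contained in \cite[Proposition 6.5]{FS}, and the passage from $L$ to
the field of fractions of $\Z[H]$ occurs in \cite[Lemma 7.1]{FS}. Farber's rank one
argument \cite[\S6]{F} already treats the movable set by relative cup-products,
though it needs two twisted factors. That cochains with group ring coefficients
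are finitely supported cochains on the covering is classical, compare
\cite[Proposition 3H.5]{Ha}. The new step is to use such cochains in place of the
theory of movable homology classes.

Sections \ref{sec:cover}--\ref{sec:proof} contain the complete proof. The last
section, which is not needed for it, explains the relation with \cite{FS2}.

\section{A cup-length estimate in the covering}\label{sec:cover}

In this section we estimate $\cat(X,\xi)$ by means of the ordinary cohomology of a
covering, with coefficients in any field $\kk$.

Let $p:\tilde X\to X$ be the regular covering with group $H$ determined by the
projection $H_1(X;\Z)\to H$. Fix a continuous closed 1-form $\omega$ representing
$\xi$, see \cite[\S10.2]{Fbook}. Since $p^\ast\xi=0$, the form $p^\ast\omega$ is
exact. Thus there is a continuous function $f:\tilde X\to\R$ such that
\begin{equation}\label{primitive}
\int_{p\circ\gamma}\omega=f(\gamma(1))-f(\gamma(0))
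\end{equation}
for every path $\gamma:[0,1]\to\tilde X$. Nothing else about $\omega$ will be used.

\begin{definition}[\cite{F}, \cite{FS}]\label{defcat}
A set $F\subset X$ is \emph{$N$-movable} if its inclusion is the initial map of a
homotopy $h_t:F\to X$, $t\in[0,1]$, such that the integral of $\omega$ along every
track $t\mapsto h_t(x)$ is less than $-N$. The inequality $\cat(X,\xi)\le k$ means
that for each $N>0$ the space $X$ is a union of open sets $F,F_1,\dots,F_k$, with
$F$ being $N$-movable and the inclusions $F_i\to X$ null-homotopic.
\end{definition}

\begin{definition}
A class $u\in H^q(\tilde X;\kk)$ is \emph{compactly supported} if it restricts to
zero on the complement of some compact subset of $\tilde X$.
\end{definition}

\begin{theorem}\label{cover}
Let $u\in H^{d_0}(\tilde X;\kk)$ be compactly supported, and let
$v_i\in H^{d_i}(X;\kk)$ with $d_i>0$ for $1\le i\le k$. If
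\begin{equation}\label{product}
u\cup p^\ast v_1\cup\dots\cup p^\ast v_k\neq0\in H^\ast(\tilde X;\kk),
\end{equation}
then $\cat(X,\xi)>k$.
\end{theorem}

\begin{proof}
As $\kk$ is a field, the product (\ref{product}) is nonzero on some singular
cycle. Hence its restriction to some compact set $K\subset\tilde X$ is nonzero.
Enlarge $K$ so that $u|_{\tilde X-K}=0$, and choose an integer
$N>\max_K f-\min_K f$.

Suppose that $\cat(X,\xi)\le k$, and take $F,F_1,\dots,F_k$ and $h_t$ as in
Definition \ref{defcat} for this $N$. The sets
\[
U=K\cap p^{-1}(F),\qquad U_i=K\cap p^{-1}(F_i)
\]
form an open cover of $K$. Lift $h_t\circ p|_U$ to a homotopy
$\tilde h_t:U\to\tilde X$ starting at the inclusion. By (\ref{primitive}),
\[
f(\tilde h_1(x))<f(x)-N<\min_K f\qquad\text{for all }x\in U.
\]
So $\tilde h_1$ takes $U$ into $\tilde X-K$, and $u|_U=\tilde h_1^\ast u=0$. Also
$(p^\ast v_i)|_{U_i}=0$, since $p:U_i\to X$ is null-homotopic and $d_i>0$.

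The restrictions to $K$ of the factors in (\ref{product}) therefore come from
$H^\ast(K,U;\kk)$ and $H^\ast(K,U_i;\kk)$. Their product comes from
\[
H^\ast(K,U\cup U_1\cup\dots\cup U_k;\kk)=H^\ast(K,K;\kk)=0,
\]
contrary to the choice of $K$.
\end{proof}

\begin{remark}
The direction of the motion plays no role. The proof works unchanged if the
integrals in Definition \ref{defcat} are only required to exceed $N$ in absolute
value.
\end{remark}

\section{Transcendental bundles and compact supports}\label{sec:trans}

Here we compare $H^\ast(X;L)$ with the cohomology of $\tilde X$.

Let $C_q$ be the group of integral cellular $q$-chains of $\tilde X$. Choosing one
lift of each cell of $X$ identifies $C_q$ with $\Z[H]^{n_q}$, where $n_q$ is the
number of $q$-cells of $X$. For $L\in\V_\xi$, the cohomology $H^\ast(X;L)$ is
computed from the cochains $a:C_q\to\C$ which are equivariant:
\[
a(gc)=\Mon_L(g)\,a(c),\qquad g\in H,\ c\in C_q.
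\]
Forgetting equivariance gives the pull-back
$p^\ast:H^\ast(X;L)\to H^\ast(\tilde X;\C)$, where $p^\ast L$ has been trivialized.
By naturality, $p^\ast(v\cup v')=p^\ast v\cup p^\ast v'$ for $v\in H^\ast(X;L)$ and
$v'\in H^\ast(X;\C)$.

Now let $L$ be transcendental, and use $\Mon_L$ to \emph{identify $\Z[H]$ with a
subring $\Lambda$ of $\C$}. Then $C_q=\Lambda^{n_q}\subset\C^{n_q}$, the boundary
operator is the restriction of a linear map $\partial:\C^{n_q}\to\C^{n_{q-1}}$ whose
matrix has entries in $\Lambda$, and the equivariant cochains are just the linear
forms on $\C^{n_q}$. We shall apply the following fact once to cycles and once to
cocycles:
\begin{itemize}
\item[$(\ast)$] \emph{The complex solutions of a finite homogeneous linear system
with coefficients in $\Lambda$ are spanned over $\C$ by solutions with entries in
$\Lambda$.}
\end{itemize}
Indeed, Gaussian elimination gives a basis of solutions with entries in the field
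of fractions of $\Lambda$, and one clears denominators.

\begin{proposition}\label{linear}
Let $L\in\V_\xi$ be transcendental and let $v\in H^q(X;L)$.
\begin{enumerate}
\item[(a)] If $v\ne0$, then $p^\ast v\neq0$.
\item[(b)] If $y\in H_q(\tilde X;\C)$ and $\langle p^\ast v,y\rangle\neq0$, then
$\langle u,y\rangle\neq0$ for some compactly supported $u\in H^q(\tilde X;\C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent $v$ by a linear form $a$ on $\C^{n_q}$ with $a\circ\partial=0$.

(a) If $a$ vanished on $\Ker\partial\subset\C^{n_q}$, it would be of the form
$b\circ\partial$, and $v$ would be zero. So by $(\ast)$ there is
$c\in\Lambda^{n_q}$ with $\partial c=0$ and $a(c)\neq0$. This $c$ is an integral
cycle in $\tilde X$ on which $p^\ast v$ is nonzero.

(b) The number $\langle p^\ast[a],y\rangle$ depends linearly on the cocycle $a$.
Applying $(\ast)$ to the system $a\circ\partial=0$, we may replace $a$ by a cocycle
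with coefficients in $\Lambda$ for which this number is still nonzero. For
$c\in C_q$ we then have a unique finite expansion
\begin{equation}\label{expand}
a(c)=\sum_{g\in H}a_g(c)\,g,\qquad a_g(c)\in\Z .
\end{equation}
By uniqueness, each $a_g$ is additive and satisfies $a_g\circ\partial=0$, so it is
an ordinary cellular cocycle on $\tilde X$. A cycle representing $y$ involves
finitely many cells, so (\ref{expand}) gives a finite sum of complex numbers
\[
0\neq\langle p^\ast[a],y\rangle=\sum_{g\in H}\langle[a_g],y\rangle\,g .
\]
Choose $g$ with $\langle[a_g],y\rangle\neq0$ and put $u=[a_g]$.

It remains to see that $u$ is compactly supported. For a $q$-cell $e$ and $s\in H$,
equivariance gives $a_g(se)=a_{s^{-1}g}(e)$, which is zero for all but finitely
many $s$. Let $D\subset\tilde X$ be a finite subcomplex containing the chosen lifts
of all cells of $X$. The translates $sD$ cover $\tilde X$, and $a_g$ vanishes
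identically on all but finitely many of them. Hence $u$ restricts to zero on a
subcomplex containing the complement of those finitely many translates.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Put $w=p^\ast v_1\cup\dots\cup p^\ast v_k$, with $w=1$ if $k=0$. By Proposition
\ref{linear}(a), the class $p^\ast v_0\cup w=p^\ast(v_0\cup\dots\cup v_k)$ is
nonzero. So there is $z\in H_\ast(\tilde X;\C)$, of the same degree, with
\[
\langle p^\ast v_0,\,w\cap z\rangle=\langle p^\ast v_0\cup w,\,z\rangle\neq0 ;
\]
the cap-product is normalized as in \cite[Chapter 5, \S6]{Sp}. Proposition
\ref{linear}(b), applied to $v_0$ and $y=w\cap z$, gives a compactly supported
class $u$ with
\[
\langle u\cup w,\,z\rangle=\langle u,\,w\cap z\rangle\neq0 .
\]
Thus $u\cup w\neq0$, and $\cat(X,\xi)>k$ by Theorem \ref{cover}. \qed

\begin{example}
The exchange of $v_0$ for $u$ is easy to see for $X=Y\vee S^1$, with $Y$ connected,
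$\xi|_Y=0$ and $\xi|_{S^1}\neq0$. Here $\tilde X$ is a line with a copy $Y_n$ of
$Y$ attached at each integer $n$. Let $L$ have transcendental monodromy $t$. A
class $\alpha\in H^q(Y;\C)$ with $q>0$ extends to $v_0\in H^q(X;L)$, and
$p^\ast v_0=\sum_n t^n\alpha_n$, where $\alpha_n$ is the copy of $\alpha$ carried
by $Y_n$. One keeps the single term $u=\alpha_0$. The proof of Theorem \ref{cover}
then amounts to pushing the movable set off the sheet $Y_0$, as in Farber's
computation of $\cat(Y\vee S^1,\xi)$ in \cite[Example 3.5]{F}.
\end{example}

\section{Relation with movability to infinity}

The same expansion gives a short proof of the part of the main theorem of
\cite{FS2} on which the earlier argument rests.

\begin{proposition}\label{torsion}
Let $\kk$ be a field. If $y\in H_q(\tilde X;\kk)$ is not $\kk[H]$-torsion, then
$\langle u,y\rangle\neq0$ for some compactly supported $u\in H^q(\tilde X;\kk)$.
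\end{proposition}

\begin{proof}
Let $Q$ be the field of fractions of $\kk[H]$, and represent $y$ by a cellular
cycle $c\in\kk[H]^{n_q}$. It is not in the image of
$\partial:Q^{n_{q+1}}\to Q^{n_q}$, since otherwise clearing denominators would show
that $y$ is torsion. Take a linear form $a$ on $Q^{n_q}$ with $a\circ\partial=0$
and $a(c)\neq0$, scaled so that its coefficients lie in $\kk[H]$. Expand it as in
(\ref{expand}), now with $a_g$ taking values in $\kk$. Then $a_g(c)\neq0$ for some
$g$, and $u=[a_g]$ is compactly supported as in the proof of Proposition
\ref{linear}(b).
\end{proof}

If $u$ vanishes outside the compact set $K$, then every cycle representing $y$
meets $K$. Hence a class which can be represented in $\{f<r\}$ for every $r\in\R$,
or in $\{f>r\}$ for every $r\in\R$, must be torsion. This is the implication
(A)$\Rightarrow$(C) of the theorem of \cite{FS2}, as stated in
\cite[Theorem 3]{FS}.

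\end{document}
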